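# Validity and breakdown of the matrix product ansatz for exactly integrable quantum chains

Claude

*Autonomous unpublished manuscript*

## Abstract

The Bethe states of many integrable quantum chains are products of matrices whose size depends on the number $n$ of particles, but not on the length $L$ of the chain. Alcaraz and Lazo conjectured that such an ansatz exists for every exactly integrable chain. In this paper we disprove the conjecture, and we prove it for complete eigenbases in two cases. It holds for $n\le2$ in every chain. It holds for all $n$, with matrices of dimension at most $d^n$, in integrable $d$-state chains whose particles singly occupy the sites and share one hopping amplitude. This class contains the XXZ, Sutherland and Perk–Schultz models. In general the ansatz already fails at $n=3$. We give a Hermitian four-state chain with a regular $R$-matrix and a three-particle sector in which almost all eigenstates have unbounded Schmidt rank. In an eight-state integrable chain we find, for every odd $n\ge5$, a nondegenerate level of Schmidt rank of order $L^{(n-1)/2}$. No $n$-particle state can exceed this order.

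## 1. Introduction

In Bethe's solution of the Heisenberg chain [1] the amplitudes of an eigenfunction are sums of plane waves. Alcaraz and Lazo [2] replaced these sums by products of matrices, one for each site, and derived the algebra of the matrices from the eigenvalue equation. They treated in one framework the XXZ chain, several spin-1 chains, and the Perk–Schultz, t-J and Hubbard models. They conjectured that a similar formulation exists for any exactly integrable chain.

Later work made the matrices explicit. Finite-dimensional representations were found for the exclusion process [3] and the XXZ chain [4], and were related to the algebraic Bethe ansatz [5,6] and to quantum circuits [7]. Sahu and Vidal [8] showed that every $n$-magnon Bethe wavefunction has Schmidt rank at most $2^n$. These works start from a state of Bethe form. They leave open whether integrability forces a whole eigenbasis to be of matrix product form.

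In this paper we answer this question. Let $\chi(\psi)$ be the largest Schmidt rank of $\psi$ across a cut of the chain. In any ansatz of the type of [2], $\chi$ is bounded independently of $L$ at fixed $n$. We prove four results.

1. In every particle-conserving, translation-invariant nearest-neighbour chain, the sectors $n\le2$ have eigenbases of bounded $\chi$.
2. In integrable chains with single occupancy and a common hopping amplitude, every sector has an orthonormal eigenbasis with $\chi\le d^n$. No length or real coupling is excluded.
3. There is a four-state integrable chain in which $\chi$ grows linearly with $L$ for $n=3$. Hence the conjecture is false, even approximately.
4. There is an eight-state integrable chain in which $\chi$ reaches the largest possible order for every odd $n\ge5$.

Several ingredients come from earlier work. For result 2 we use the nested Bethe ansatz [9] and the large-twist argument of Tarasov and Varchenko [10]. Regularization by inhomogeneities is also standard [11]. For the XXZ chain, result 2 could be extracted from known generic completeness theorems by a limit; our proof needs no knowledge of the interaction between species.

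The chains of results 3 and 4 are Maassarani's XXC models [12] with an arbitrary exchange gate, an instance of the gluing of $R$-matrices [13]. Pozsgay [14] recently studied the isotropic four-state family. He reduced it to XXX chains with an operator-valued twist and observed Wigner–Dyson statistics in some sectors. Ippoliti and Long [15] used a similar periodic clock mechanism to build volume-law ground states. In those works the background consists of order $L$ active qubits, a regime in which a bound such as $d^n$ is no restriction. Our contribution is the choice of gates with a unique empty state, and the rank bounds at fixed $n$. The state in result 4 is a relative of the rainbow scars [16] and of the crosscap states [17].

The paper is organized as follows. Section 2 makes the conjecture precise and treats $n\le2$. Section 3 proves result 2. Section 4 introduces the chains with an exchange gate, and sections 5 and 6 give the two counterexamples. Section 7 contains our conclusions.

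## 2. The ansatz in sectors with one and two particles

We consider Hermitian Hamiltonians

$$H=\sum_{j=1}^L h_{j,j+1}\tag{1}$$

on a ring. The site space $V=V_0\oplus V_1\oplus\cdots$ has dimension $d$. The states in $V_q$ carry $q$ particles, $V_0$ is spanned by the empty state $|0\rangle$, and $h$ conserves the number of particles.

In [2,4] an empty site is represented by a matrix $E$. Apart from powers of $E$, each particle is represented by a sum

$$\sum_{j=1}^{K}Y_{k_j},\qquad EY_{k_j}=e^{ik_j}Y_{k_j}E,\tag{2}$$

with $K=n$. An amplitude is a linear functional of the product of these matrices. Moving every $E$ to the right gives a sum of plane waves. Their coefficients depend only on the ordered list of occupied states and on the spectral parameters assigned to the particles.

Now cut the chain between sites $\ell$ and $\ell+1$. If $m$ particles lie on the left, the dependence on them is spanned by at most $(dK)^m$ functions. The Schmidt rank, which is the rank of the amplitude matrix across the cut, therefore obeys

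$$\chi(\psi)\le(n+1)(dK)^n .\tag{3}$$

Similarly, a trace of a product of $D\times D$ matrices has $\chi\le D^2$. Conversely, every state is a product of site-dependent matrices of dimension at most $\chi$ [18].

Without a bound on the dimension the conjecture would thus be empty. We say that *the ansatz holds for $n$ particles* if, for every $L$, the $n$-particle sector has a basis of eigenvectors with $\chi$ bounded independently of $L$. This is weaker than (2), so a counterexample also excludes (2) and its limiting forms.

A counterexample may be sought in a subsector where further conserved particle numbers are fixed. The projector on such a subsector is a sum of product operators, one for each way of sharing these numbers between the two sides. It increases $\chi$ at most by a factor depending on $n$ and $d$.

We now prove result 1. No integrability is needed, and "bounded" means bounded in terms of $d$.

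**n = 1.** The eigenvectors can be chosen as plane waves, which have $\chi\le2$.

**n = 2.** Fix an energy and a momentum $P$, and put $z=e^{iP}$. A doubly occupied site $x$ has amplitude $z^xg$, with $g\in V_2$. Particles at $x$ and $x+r$ have amplitude $z^xf(r)$, with $f(r)\in V_1\otimes V_1$ and $1\le r\le L-1$.

Each configuration is described twice, so $f=\iota f$. Here $(\iota f)(r)=z^r\mathcal P f(L-r)$, and $\mathcal P$ exchanges the two factors. For $2\le r\le L-2$ the eigenvalue equation is a recurrence

$$K_-f(r-1)+K_0f(r)+K_+f(r+1)=0\tag{4}$$

with constant matrices, and $\iota$ maps its solutions to solutions. The remaining equations involve only $g$ and the values of $f$ near the ends $r=1$ and $r=L-1$.

Let $\mathcal F$ be the space of pairs $(f,g)$ such that $f$ solves (4) and $(\frac12(f+\iota f),g)$ satisfies the remaining equations. Symmetrization maps $\mathcal F$ onto the eigenspace.

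Write (4) as a first-order system for $(f(r),f(r+1))$ and bring its matrix pencil to Kronecker form [19]. A constant change of basis splits it into blocks of bounded size:

- Jordan blocks with a finite nonzero eigenvalue have solutions $r^k\zeta^r$, with $k$ bounded.
- Jordan blocks with eigenvalue $0$ or $\infty$, and overdetermined blocks, have solutions that vanish beyond a bounded distance from the ends.
- In an underdetermined block the components are consecutive shifts of one arbitrary scalar sequence $\varphi(r)$.

The remaining equations do not involve the sequences $\varphi$ on an interior range $C\le r\le L-C$, with $C$ bounded. Hence $\mathcal F$ is spanned by two kinds of elements. In the first, all the $\varphi$ vanish on the interior range. The second are generated by a single $\varphi$ that is a plane wave on this range and zero outside it.

In both cases $f$ is a sum of boundedly many terms $r^k\zeta^r$ and of a sequence supported near the ends. The same holds for $\iota f$. Each such term contributes a bounded rank to the matrix $z^xf(y-x)$, $x\le\ell<y$. Configurations with both particles on one side add at most 2. This proves result 1.

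## 3. Models with a common hopping amplitude

Let $V=\mathbb C|0\rangle\oplus W$, where every state of $W$ carries one particle. Suppose that $\check R(u)$ is analytic near $u=0$, conserves the number of particles and satisfies the Yang–Baxter equation

$$\check R_{12}(u)\check R_{23}(u+v)\check R_{12}(v)=\check R_{23}(v)\check R_{12}(u+v)\check R_{23}(u).\tag{5}$$

We require that $\check R(0)=1$, that $\check R(u)\check R(-u)=1$, and that $\check R(u)$ be unitary for real $u$. The Hamiltonian density is $h=-i\check R'(0)$, up to a real factor and a constant. Finally, $R=\mathcal P\check R$ should act as

$$R|00\rangle=|00\rangle,\qquad R|a0\rangle=b|a0\rangle+\tilde c|0a\rangle,\qquad R|0a\rangle=\tilde b|0a\rangle+c|a0\rangle\qquad(a\in W),\tag{6}$$

with scalar weights and $b'(0)\neq0$. The restriction $r(u)$ of $R(u)$ to $W\otimes W$ is not otherwise specified.

The XXZ chain with any real anisotropy belongs to this class (see section 4). So does the Perk–Schultz chain [20] with density

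$$\mathcal K=\sum_\alpha\epsilon_\alpha\cosh\gamma\,|\alpha\alpha\rangle\langle\alpha\alpha|+\sum_{\alpha\ne\beta}\Big(|\beta\alpha\rangle\langle\alpha\beta|+\mathrm{sign}(\alpha-\beta)\sinh\gamma\,|\alpha\beta\rangle\langle\alpha\beta|\Big),$$

where $\gamma$ is real and $\epsilon_\alpha=\pm1$. Here $\check R\propto\sinh\gamma\cos u+i\sin u\,\mathcal K$, or $\check R\propto1+iu\mathcal K$ when $\gamma=0$. This includes the Sutherland model and the spin form of the supersymmetric t-J model.

We are going to show that *for all $L$ and $n$, the $n$-particle sector has an orthonormal basis of eigenvectors of $H$ and of the translation with $\chi\le d^n$.*

**Bethe vectors.** Take small, real, distinct inhomogeneities $\theta_1,\dots,\theta_L$ and a twist $\kappa$. Write $R_{0L}(u-\theta_L)\cdots R_{01}(u-\theta_1)$ in blocks with respect to the auxiliary space $\mathbb C|0\rangle\oplus W$. Call the diagonal blocks $A$ and $D$, and let $B$ be the row of operators that create a particle.

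The transfer matrices $t(u)=A(u)+\kappa\,\mathrm{tr}D(u)$ commute. On the empty lattice $|\emptyset\rangle$ we have $A=1$ and $D=\delta(u)=\prod_xb(u-\theta_x)$. Equation (5) gives

$$\begin{aligned}
B_1(u)B_2(v)&=B_2(v)B_1(u)\,r_{12}(u-v),\\
b(v-u)A(u)B(v)&=B(v)A(u)-\tilde c(v-u)B(u)A(v),\\
b(u-v)D_0(u)B_1(v)&=B_1(v)D_0(u)\,r_{01}(u-v)-c(u-v)B_1(u)D_0(v)\mathcal P_{01}.
\end{aligned}\tag{7}$$

The inversion relation gives $\tilde c(-u)/b(-u)=-c(u)/b(u)$. Define

$$\Phi(\mathbf u)=B_1(u_1)\cdots B_n(u_n)|\emptyset\rangle,\qquad \tau(u)=\mathrm{tr}_0\,r_{0n}(u-u_n)\cdots r_{01}(u-u_1).\tag{8}$$

The map $\Phi(\mathbf u)$ sends $W^{\otimes n}$ into the $n$-particle sector. Every vector in its image is a product of matrices acting on $V^{\otimes n}$, so it has $\chi\le d^n$.

The first step of the nested Bethe ansatz [9] uses only (5) and (7). Moving $t(u)$ through the operators $B$ in $\Phi(\mathbf u)\xi$, with $\xi\in W^{\otimes n}$, produces the wanted term

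$$\Phi(\mathbf u)\Big[\prod_jb(u_j-u)^{-1}+\kappa\,\delta(u)\prod_jb(u-u_j)^{-1}\tau(u)\Big]\xi.\tag{9}$$

The unwanted term in which $u$ replaces $u_1$ is

$$\frac{c(u-u_1)}{b(u-u_1)}\,\Phi(u,u_2,\dots,u_n)\Big[\prod_{l\ne1}b(u_l-u_1)^{-1}-\kappa\,\delta(u_1)\prod_{l\ne1}b(u_1-u_l)^{-1}\tau(u_1)\Big]\xi .$$

The other unwanted terms follow by bringing $B_j$ to the front with the first relation in (7). The resulting factors $r$ intertwine $\tau$ with its reordered version. All unwanted terms therefore vanish if

$$\kappa\,\delta(u_j)\prod_{l\ne j}\frac{b(u_l-u_j)}{b(u_j-u_l)}\;\tau(u_j)\xi=\xi,\qquad j=1,\dots,n.\tag{10}$$

Since $\delta(\theta_x)=0$, the vector $\Phi(\mathbf u)\xi$ is then a joint eigenvector of the operators $Y_x=t(\theta_x)$. The eigenvalues are $1/y_x$, where $y_x=\prod_jb(u_j-\theta_x)$.

**Large twist.** For a set of sites $I=\{i_1>\dots>i_n\}$ put $\theta_I=(\theta_{i_1},\dots,\theta_{i_n})$. We first show that the maps $\Phi(\theta_I)$ are injective and that their images form a direct decomposition of the sector.

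An operator $B$ never lowers the number of particles in an interval $[1,y]$. Since $R(0)=\mathcal P$, all particles lie in $[1,i_j]$ just after $B(\theta_{i_j})$ has acted. Every occupied set $I'$ occurring in $\Phi(\theta_I)$ thus has $|I'\cap[1,y]|\ge|I\cap[1,y]|$ for all $y$. For $I'=I$, each auxiliary line must stay occupied until it reaches its site $i_j$. The corresponding block is a product of nonzero weights $b$ and invertible matrices $r$. This triangularity proves the claim.

The matrices $\tau(u_1),\dots,\tau(u_n)$ commute, and for real $\mathbf u$ they are unitary. The number of their joint eigenspaces is locally constant on an open dense set of real $\mathbf u$. Near a point of this set, the joint eigenspaces and the nonzero eigenvalues continue analytically to complex $\mathbf u$. Choose the $\theta_x$ so that all the points $\theta_I$ lie in this set.

On one joint eigenspace, and near $\theta_I$, equation (10) reads

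$$(u_j-\theta_{i_j})\,G_j(\mathbf u)=1/\kappa,$$

with $G_j$ analytic and nonzero. By the implicit function theorem it has a solution for large $|\kappa|$, which tends to $\theta_I$ as $\kappa\to\infty$. The decomposition above then shows that the resulting Bethe vectors span the sector for all large $|\kappa|$.

Moreover, $y_x$ tends to zero exactly when $x\in I$, and the map $\mathbf u\mapsto(y_x)_{x\in I}$ is injective near $\theta_I$. The joint eigenvalue therefore determines $\mathbf u$. So each joint eigenspace of the $Y_x$ lies in the image of a single $\Phi(\mathbf u)$, and every joint eigenvector has $\chi\le d^n$.

**Periodic homogeneous chain.** At fixed $\theta$ the operators $Y_x$ are polynomial in $\kappa$. Consider the set of $\kappa\in\mathbb C$ for which some joint eigenvector in the sector has $\chi>d^n$. It is the projection of a set defined by polynomial equations and inequations. By Chevalley's theorem it is finite or has finite complement. It contains no large $\kappa$, so it is finite.

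For $|\kappa|=1$ the $Y_x$ are commuting unitaries, since each is a product of $R$-matrices and a twist. For all but finitely many such $\kappa$ they thus have an orthonormal joint eigenbasis with $\chi\le d^n$.

Let $\theta\to0$ and $\kappa\to1$ through admissible values. Along a subsequence these bases converge to an orthonormal basis, and rank cannot increase in a limit. Also $Y_1\to t(0)$ and $(Y_2-Y_1)/(\theta_2-\theta_1)\to t'(0)$, where $t$ is now the homogeneous untwisted transfer matrix. Since $t(0)$ is the translation and $t(0)^{-1}t'(0)=\sum_j\check R'_{j,j+1}(0)$, result 2 follows.

The argument never classifies the solutions of the limiting Bethe equations. It therefore covers singular solutions and the degeneracies at roots of unity.

## 4. Generalized XXZ chains with an exchange gate

Let $V=\mathcal C\oplus\mathcal S$, with $|0\rangle\in\mathcal S$. We call the states of $\mathcal C$ *carriers*. Choose any unitary map $\sigma:\mathcal C\otimes\mathcal S\to\mathcal S\otimes\mathcal C$ and extend it by zero. Put $J=\sigma+\sigma^\dagger$, so that $J^2$ projects on the pairs containing exactly one carrier. For real $\Delta=\cos\gamma$ define

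$$h=-J+\Delta J^2,\qquad \check R(\lambda)=\sin(\gamma+\lambda)(1-J^2)+\sin\gamma\,J^2+\sin\lambda\,J.\tag{11}$$

Then $\check R(0)=\sin\gamma$ and $\check R'(0)=\Delta-h$. For $\Delta=\pm1$ one uses $\check R=1+\lambda(\Delta-h)$.

After division by its vacuum eigenvalue, $\check R$ is unitary for imaginary $\lambda$ if $|\Delta|\le1$, and for real $\lambda$ if $|\Delta|>1$. When $\mathcal C$ and $\mathcal S$ are one-dimensional and $\sigma$ is the exchange, (11) is the XXZ chain.

Equation (5) holds for every $\sigma$ (compare [12,14]). On three sites with no carrier or with three carriers, all its factors are scalars. With one carrier, use $\sigma_{12}$ and $\sigma_{23}$ to identify the spaces $\mathcal{CSS}$, $\mathcal{SCS}$ and $\mathcal{SSC}$. Then $J_{12}$ and $J_{23}$ become the hopping matrices of one spin, tensored with the identity, and (5) becomes the six-vertex relation. With two carriers the same is done with $\mathcal{CCS}$, $\mathcal{CSC}$ and $\mathcal{SCC}$.

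The chain thus has commuting transfer matrices and the usual hierarchy of local charges.

In the sector with one carrier, the operator $U=\sum_j\sigma_{j,j+1}$ is unitary. It moves the carrier one site to the right, and the state it passes one site to the left. In this sector

$$H=2\Delta-U-U^\dagger .\tag{12}$$

Hence $H\ge2\Delta-2$, and the states at this energy are exactly the fixed vectors of $U$.

## 5. A model with four states and two conservation laws

Let $\mathcal S$ be spanned by $|0\rangle$ and a particle state $|1\rangle$. Let $\mathcal C$ be spanned by one-particle states $|\epsilon\rangle$ of colour $\epsilon=\pm$. We choose

$$\sigma|\epsilon,0\rangle=e^{i\epsilon\phi}|0,\epsilon\rangle,\qquad \sigma|\epsilon,1\rangle=|1,-\epsilon\rangle,\qquad \phi/\pi\ \text{irrational}.\tag{13}$$

The numbers of carriers and of particles 1 are separately conserved. With only carriers of colour $+$ the model is the XXZ chain in a flux, so it also has infinitely many ordinary Bethe states. It meets every requirement of section 3 except the common hopping amplitude.

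**n = 3.** Take one carrier and two particles 1, with $L\ge5$. The particles 1 divide the ring into two arcs, and the carrier changes colour whenever it changes arc. Let $p$ be the number of empty sites in the arc where its colour is $+$, and put $q=L-3-p$.

The operator $U$ conserves $p$. The sector has dimension $L(L-1)(L-2)$ and splits into the blocks $p=0,\dots,L-3$.

Start with a carrier of colour $+$ immediately to the right of a particle 1. This situation first recurs after $L-1$ steps. The configuration has then moved one site to the left and gained the phase $e^{i\phi(p-q)}$. Thus $U$ runs through the $L(L-1)$ configurations of a block in a single cycle, with total phase $e^{iL\phi(p-q)}$. Its eigenvalues $e^{ik}$, and the energies, are given by

$$k=\frac{2\pi l+L\phi(p-q)}{L(L-1)},\qquad \varepsilon=2\Delta-2\cos k,\qquad l=0,\dots,L(L-1)-1.\tag{14}$$

Each eigenvector of $U$ in a block has amplitudes of equal modulus on all configurations of that block.

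Because $\phi/\pi$ is irrational, a level of block $p$ can be degenerate only with levels of the blocks $p$ and $q$. If $p\ne q$, the values $k$ and $-k$ do not both occur in one block. An eigenvector of $H$ at such a level is therefore a sum of two eigenvectors of $U$, one from each block. Name the blocks so that the component in block $p$ is nonzero.

Cut the ring at $\ell=\lceil L/2\rceil$. As rows take the left configurations with a particle 1 at $x$ and a carrier $+$ at $x+1$. As columns take the right configurations with a single particle 1 at $y$. The entry $(x,y)$ belongs to the block $y-x-2$.

Keep the rows and columns that are paired by $y=x+2+p$. Their number is

$$\min(\ell-1,\;L-\ell,\;p+1,\;q+1)=\min(p,q)+1 .$$

The diagonal entries of this submatrix are nonzero. Its other nonzero entries have $y-x-2=q$, and so lie on one side of the diagonal. Consequently every eigenvector at these levels has

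$$\chi\ge\min(p,q)+1 .\tag{15}$$

*In any eigenbasis of this sector, the fraction of vectors with $\chi\le\chi_0$ is therefore at most $(2\chi_0+1)/(L-2)$.* The extra 1 accounts for the block $p=q$. This disproves the conjecture.

**The lowest state.** Let $L$ be odd. By (14), $U$ has exactly one fixed vector $\psi_0$, and it lies in the block $p=q$. This is the nondegenerate ground state of the sector. The same submatrix is now diagonal, so

$$\chi(\psi_0)\ge(L-1)/2 .\tag{16}$$

The state cannot even be approximated with bounded rank. In its configurations the two particles 1 are antipodal once the site of the carrier is deleted. One side of the cut can hold both of them only at its two ends, and it then does not hold the carrier.

Two facts follow. The configuration on the side of the carrier determines the whole configuration. The configuration on the other side has at most $L+1$ completions, since these are fixed by the position and colour of the carrier.

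Split the normalized amplitude matrix into two parts, according to the side on which the carrier lies. By the first fact, one part has orthogonal columns and the other has orthogonal rows. By the second, each has squared operator norm at most $(L+1)/[L(L-1)]$. The largest Schmidt weight is then at most

$$\frac{4(L+1)}{L(L-1)}\le\frac6L .$$

*The entanglement entropy of $\psi_0$ is at least $\ln(L/6)$, and its squared overlap with any normalized state of rank $\chi_0$ is at most $6\chi_0/L$.* This completes result 3.

## 6. A model with eight states and maximal rank

An interval has $O(L^m)$ configurations with $m$ particles. In an $n$-particle state one side of a cut holds at most $\lfloor n/2\rfloor$ particles, so every such state has

$$\chi=O(L^{\lfloor n/2\rfloor}).\tag{17}$$

Section 5 attains this order for $n=3$. We now attain it for all larger odd $n$ in a single chain.

Let $\mathcal S$ be spanned by $|0\rangle$, $|1\rangle$ and two walls $|w\rangle$, $|w'\rangle$. The last three states count as one particle each. Let $\mathcal C$ be spanned by the states $|\alpha\beta\rangle$, with $\alpha,\beta\in\{0,1\}$, which count as $1+\alpha+\beta$ particles.

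Let $G$ be the two-qubit gate that fixes $|00\rangle$ and $|11\rangle$ and has

$$G|10\rangle=\tfrac1{\sqrt2}(|10\rangle+|01\rangle),\qquad G|01\rangle=\tfrac1{\sqrt2}(|01\rangle-|10\rangle).$$

Fix a transcendental $\omega$ of modulus one, for example $\omega=e^{i}$. We choose

$$\begin{aligned}
\sigma|\alpha\beta,s\rangle&=\sum_{s',\alpha'}\langle s'\alpha'|G|\alpha s\rangle\,|s',\alpha'\beta\rangle\qquad(s=0,1),\\
\sigma|\alpha\beta,w'\rangle&=|w',\beta\alpha\rangle,\qquad
\sigma|\alpha\beta,w\rangle=\omega^{|\alpha-\beta|}|w,\beta\alpha\rangle .
\end{aligned}\tag{18}$$

This gate conserves the number of carriers, the number of each kind of wall, and the number of *ones*. The latter counts the states $|1\rangle$ together with $\alpha+\beta$.

**General odd n.** Let $L=2N+3$ and $1\le m\le N$. Consider the sector with one carrier, one wall of each kind and $2m$ ones, so that $n=2m+3$. We are going to show that *its lowest level is nondegenerate and has*

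$$\chi\ge(N+1)\binom Nm .\tag{19}$$

**One turn of the carrier.** Let $\mathcal H_0$ be the subspace in which the carrier is immediately to the right of $w$. The spaces $U^j\mathcal H_0$, $0\le j\le L-2$, are orthogonal and span the sector. Fixed vectors of $U$ thus correspond to fixed vectors of $U^{L-1}$ in $\mathcal H_0$.

A configuration in $\mathcal H_0$ is given by the position $y$ of $w$ and by the cyclic word

$$w,\ \ \alpha\beta,\ \ s_1\cdots s_a,\ \ w',\ \ s'_1\cdots s'_{a'},\qquad a+a'=2N .$$

Group its qubits into two registers, $(\alpha,s_1,\dots,s_a)$ and $(\beta,s'_1,\dots,s'_{a'})$, numbered from 0.

By (18), $U^{L-1}$ sends $y$ to $y-1$ and acts on the registers as

$$\mathcal M=(1-\Pi+\omega\Pi)(F_a\otimes F_{a'}),\qquad F_a=Z\,G_{a-1,a}\cdots G_{0,1}.\tag{20}$$

Here $\Pi$ projects on $\alpha\ne\beta$, and $Z$ moves the last qubit of a register to the front. After a Fourier transform in $y$, we must find all solutions of $\mathcal Mv=\zeta v$ with $\zeta^L=1$.

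We claim that every such solution satisfies

$$(F_a\otimes F_{a'})v=\zeta v,\qquad \Pi v=0 .\tag{21}$$

Write $F=F_a\otimes F_{a'}$, and let $\mathcal N$ be the solution space of (21). Both $\mathcal N$ and $\mathcal N^\perp$ are invariant under $F$ and $\Pi$, and both are defined over the algebraic numbers. On $\mathcal N^\perp$, the determinant of $(1-\Pi+x\Pi)F-\zeta$ is thus a polynomial in $x$ with algebraic coefficients.

This polynomial does not vanish at $x=0$. Indeed, if $(1-\Pi)Fv=\zeta v$, comparison of norms gives $\Pi Fv=0$, and hence $v\in\mathcal N$. The polynomial therefore does not vanish at the transcendental point $\omega$, which proves (21).

**Irreducibility.** Let $\nu$ be the occupation of qubit 0 in a register, and put $\nu_k=F_a^k\nu F_a^{-k}$. We show that, at a fixed number $\mu$ of ones, only scalars commute with all the $\nu_k$. We may assume $1\le\mu\le a$, since otherwise the space is one-dimensional.

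Identify this space with $\Lambda^\mu\mathbb C^{a+1}$, where $\mathbb C^{a+1}$ has basis $e_0,\dots,e_a$. The gate $G_{j,j+1}$ is induced by a rotation of $e_j$ and $e_{j+1}$. The map $Z$ is induced by $e_j\mapsto e_{j+1}$ for $j<a$ and $e_a\mapsto(-1)^{\mu-1}e_0$. So $F_a=\Lambda^\mu f$, where $f$ is real orthogonal and

$$\langle e_0,fe_0\rangle=\pm2^{-a/2},\qquad fe_j\in-\tfrac1{\sqrt2}e_j+\mathrm{span}(e_0,e_{j+1},\dots,e_a)\quad(j\ge1).\tag{22}$$

If an eigenvector of $f$ were orthogonal to $e_0$, its first nonzero component would give the eigenvalue $-1/\sqrt2$. This is impossible for an orthogonal matrix. Hence the vectors $v_k=f^ke_0$, $0\le k\le a$, form a basis. By (22), consecutive ones are not orthogonal.

The projectors $P_k$ on these vectors generate the Lie algebra $gl(a+1)$. To see this, suppose that we already have all matrices supported on $X_k=\mathrm{span}(v_0,\dots,v_k)$. Write $v_{k+1}=x+x^\perp$, with $x\in X_k$ and $x^\perp\perp X_k$. Both terms are nonzero. Commutators of $P_{k+1}$ with the projector on $X_k$ isolate $|x\rangle\langle x^\perp|$ and $|x^\perp\rangle\langle x|$. Further commutators give all matrices supported on $X_{k+1}$.

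The operator $\nu_k$ represents $P_k$ on $\Lambda^\mu\mathbb C^{a+1}$, and this representation of $gl(a+1)$ is irreducible. Schur's lemma gives the assertion.

**The fixed vector.** Equations (21) can be solved separately for each pair of lengths $a,a'$ and each pair of numbers of ones $\mu,\mu'$. Regard $v$ as a matrix $X$ from the second register to the first. Since $F_{a'}$ is real orthogonal, (21) becomes

$$F_aX=\zeta XF_{a'},\qquad \nu X=X\nu' ,\tag{23}$$

where primes refer to the second register.

It follows that $\nu_kX=X\nu_k'$ for all $k$. Then $X^\dagger X$ and $XX^\dagger$ are scalars, so a nonzero $X$ is a multiple of a unitary. Comparing dimensions, and the traces of $\nu$ and $\nu'$, we get

$$\binom{a+1}{\mu}=\binom{a'+1}{\mu'},\qquad \frac{\mu}{a+1}=\frac{\mu'}{a'+1}=\frac m{N+1}.$$

The common ratio lies strictly between 0 and 1. If $a'>a$, then $0<\mu'-\mu<a'-a$, and

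$$\binom{a'+1}{\mu'}\ge\binom{a+1}{\mu}\binom{a'-a}{\mu'-\mu}>\binom{a+1}{\mu},$$

a contradiction. The case $a>a'$ is symmetric. Therefore $a=a'=N$ and $\mu=\mu'=m$.

Now $X$ commutes with all the $\nu_k$, so it is a scalar and $\zeta=1$. Conversely, $X=1$ solves (23). Thus $U$ has exactly one fixed vector, which is the ground state of the sector. On $\mathcal H_0$ its amplitude is a nonzero constant when the two registers are identical, and zero otherwise, for every $y$.

**The rank.** Cut the ring at $\ell=N+2$. Consider the configurations with $1\le y\le N+1$, with $\alpha=\beta=0$, and with $s=s'$ a word of length $N$ containing $m$ ones.

The wall $w$ and the carrier lie on the left, and $w'$ lies on the right. The letter $s_i$ is on the left exactly when $i\le N+1-y$, and $s'_i$ is on the left exactly when $i\ge N+2-y$. Each side therefore determines $(y,s)$.

Join the left half of $(y,s)$ to the right half of $(\tilde y,\tilde s)$. If $y\ne\tilde y$, the registers have different lengths. If $y=\tilde y$ and $s\neq\tilde s$, they have different contents. In both cases the amplitude vanishes. We have found a diagonal submatrix of size $(N+1)\binom Nm$ with nonzero diagonal, which proves (19).

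At fixed $m$, the bound (19) grows as $(L/2)^{m+1}/m!$. Since $m+1=\lfloor n/2\rfloor$, it has the order of (17), and result 4 follows.

## 7. Conclusions and generalizations

The conjecture of [2] is true for one and two particles and false in general for three. The counterexamples are Hermitian, translation invariant and of nearest-neighbour range, and they have regular $R$-matrices of difference form. They exclude any number of spectral parameters that is independent of $L$, as well as site-dependent matrices of bounded size. By section 6, for odd $n$ the Yang–Baxter equation does not even lower the exponent in the elementary bound (17).

The mechanism is visible in (14). The particles 1 cannot move by themselves, and the flux felt by the carrier records the distance between them. The energy then fixes this distance, while the motion of the carrier spreads the pair around the ring. A bounded number of plane waves cannot describe such a state.

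When all species hop with the same amplitude, section 3 extends the matrix product form from the regular Bethe states to a complete eigenbasis. The matrices obtained there may depend on the site, and we do not claim that every limiting state obeys the algebra (2).

Some questions remain open here. Our positive result for $n\ge3$ does not cover models with doubly occupied sites, such as the Hubbard and Izergin–Korepin chains. We do not know whether a Hermitian counterexample with three states per site exists. Finally, sections 3 and 5 suggest asking whether an invertible hopping matrix is enough to ensure the ansatz in integrable chains with single occupancy.
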